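# A Direct Proof of the Lower Bound for High Moments of a Data Stream

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of Ganguly's space lower bound for estimating the $p$th frequency moment $F_p$ of an insert-only stream over $[n]$. For $p \ge 2$ and $pn^{-1/p} \le \epsilon \le 1/4$, we show that a one-pass algorithm with relative error $\epsilon/10$ needs at least $p^2 n^{1-2/p}/(144\epsilon^2)$ bits. This covers the whole parameter range of the original theorem and does not lose its factor of $\log n$. The proof uses no communication lower bound. It compares the memory states of the algorithm on two random streams by one application of the chain rule for relative entropy.

## 1 Introduction

An insert-only stream is a list of items from $[n] = \{1, \ldots, n\}$. If item $j$ appears $x(j)$ times, the $p$th moment of the stream is $F_p = \sum_j x(j)^p$. An estimation algorithm reads the list once and must then report $F_p$ up to a small relative error. Alon, Matias and Szegedy [1] began the study of the memory needed for this task. For $p > 2$, the lower bounds for $t$-party set disjointness in [3, 5] led to a bound of $\Omega(n^{1-2/p})$ bits. Ganguly [7] proved that relative error $\epsilon/10$ with probability $19/20$ requires

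$$\Omega\Big(\frac{p^2 n^{1-2/p}}{\epsilon^2 \log n}\Big)$$

bits, for $2 < p < n^{1/p}/2$ and $\max(80p/n^{1/p}, 3/\sqrt n) \le \epsilon \le 1/4$. His proof rests on the $\Omega(n/t)$ disjointness bound. It also uses an optimal $F_0$ algorithm, probability amplification and a union bound over $n$ queries.

Woodruff and Zhou [13] removed the $\log n$ for constant $p$, using a direct sum argument for conditional information complexity together with Hellinger distance. Kamath, Price and Woodruff [8] gave a simpler disjointness proof for the variant in which only a constant fraction of the parties hold the common item. It avoids Hellinger distance, but needs the direct sum theorem, amplification to error $e^{-\Theta(t)}$, and a simulation by protocols in which parties rarely inspect their inputs. The recent $F_2$ lower bounds [4, 12] also build on the one-bit information bounds that underlie disjointness.

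This note proves the bound directly, with none of these tools. In each block of our stream, a hidden item $i$ is one of $m$ candidates. As long as $i$ has never appeared, an $S$-bit algorithm cannot tell it from the other candidates. On average it therefore records at most $S/m$ bits about whether $i$ is in the block. Summing over $t$ blocks gives $tS/m = \Omega(1)$, which is the theorem when $m \approx n/t$ and $t \approx \epsilon n^{1/p}/p$.

Several ingredients are borrowed. The choice of $t$ and the final insertion of $n^{1/p}$ copies of one item are from [7]. Querying a single item that is revealed only at the end appears in [9, 13, 4]. Placing that item in about half of the blocks follows [8], and [12] combines the last two ideas. Random sets that share one element were used by Razborov [10] and in [1]. Applying the chain rule under a distribution that carries no trace of the hidden coordinate is the method of Shamir's hide-and-seek bound [11] and, earlier, of the bandit lower bound in [2]. Our contribution is to arrange the stream so that this method applies and each term of the chain rule is bounded by the usual entropy argument for the Index problem.

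## 2 Lower Bound

An algorithm *uses $S$ bits* if its memory has at most $2^S$ states. Its updates and its output may also depend, free of charge, on the position in the stream and on a random string chosen in advance.

Logarithms are to base 2. We write $H$ for entropy, $I$ for mutual information and $D(\mu \,\|\, \nu) = \sum_w \mu(w) \log (\mu(w)/\nu(w)) \ge 0$ for relative entropy. Besides the definitions, we use three textbook facts [6].

- *Subadditivity:* $H(Y_1, \ldots, Y_m \mid W) \le \sum_j H(Y_j \mid W)$.
- *Chain rule:* if $\mu, \nu$ are two laws of a sequence $(W_0, \ldots, W_t)$, then $D(\mu \,\|\, \nu) = \sum_r \mathbb{E}_\mu\, D\big(\mu(W_r \mid W_{<r}) \,\|\, \nu(W_r \mid W_{<r})\big)$.
- *Pinsker's inequality:* $D(\mu \,\|\, \nu) \ge \frac{2}{\ln 2}(\mu(A) - \nu(A))^2$ for every event $A$.

**Theorem 1** *Let $p \ge 2$ and $pn^{-1/p} \le \epsilon \le 1/4$. Suppose that a one-pass algorithm uses $S$ bits and, on each insert-only stream over $[n]$, returns $\hat F_p \in (1 \pm \epsilon/10)F_p$ with probability at least $19/20$. Then*

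$$S \ge \frac{p^2 n^{1-2/p}}{144\,\epsilon^2}.$$

**Proof** Put

$$L = \lceil n^{1/p} \rceil, \qquad t = \lceil \epsilon L/p \rceil, \qquad m = \lfloor n/(2t) \rfloor .$$

Since $\epsilon n^{1/p}/p \ge 1$, we have $t \le 3\epsilon n^{1/p}/p \le n/2$, and hence $m \ge n/(4t)$. Fix disjoint $m$-element sets $R_1, \ldots, R_t \subseteq [n] \setminus [tm]$, to be used as padding. Figure 1 defines two random streams.

---

1. Choose, uniformly at random, an item $i \in [tm]$ and disjoint sets $Q_1, \ldots, Q_t \subseteq [tm] \setminus \{i\}$ of size $m-1$. Let $P_r = Q_r \cup \{i\}$.
2. Independently for each $r = 1, \ldots, t$, let $X_r$ be a uniformly random subset of $Q_r$ (*Case 1*) or of $P_r$ (*Case 2*).
3. For $r = 1, \ldots, t$, insert *block $r$*, which lists $X_r$ and the smallest $m - |X_r|$ items of $R_r$ in increasing order.
4. Insert $L$ copies of $i$.

Figure 1: The two random streams

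---

Let $K$ be the number of blocks that contain $i$. Every other item appears at most once, so

$$F_p = tm - K + (L+K)^p .$$

Let $B = tm + L^p \le 2L^p$, and say that the algorithm *accepts* if $\hat F_p > (1 + \epsilon/10)B$.

**Case 1:** Here $K = 0$ and $F_p = B$, so the algorithm accepts with probability at most $1/20$.

**Case 2:** Here $K$ is the number of heads in $t$ fair coin tosses, so $K \ge t/2$ with probability at least $1/2$. The second derivative of $z^p$ is at least 2 for $z \ge 1$, which gives $(L+K)^p \ge L^p + pL^{p-1}K + K^2$. As $K^2 \ge K$, whenever $K \ge t/2$ we have

$$F_p \ge B + pL^{p-1}K \ge B + \epsilon L^p/2 \ge (1 + \epsilon/4)B .$$

Since $(1 - \epsilon/10)(1 + \epsilon/4) > 1 + \epsilon/10$, the algorithm accepts with probability at least $19/40$.

By averaging, we can fix the algorithm's random string so that the two acceptance probabilities still differ by at least $17/40$. The state after block $r$ then has the form $M_r = f_r(M_{r-1}, X_r)$, where $M_0$ and the functions $f_r$ are fixed. Let $Z = (i, Q_1, \ldots, Q_t)$, and let $\mu$ and $\nu$ be the laws of $(Z, M_1, \ldots, M_t)$ in Cases 1 and 2 respectively. Acceptance is determined by $M_t$ and $i$, so Pinsker's inequality gives

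$$D(\mu \,\|\, \nu) \ge \frac{2}{\ln 2}\Big(\frac{17}{40}\Big)^2 > \frac12 . \tag{1}$$

To bound $D(\mu \,\|\, \nu)$ from above, first consider one block. Fix $r$, a state $s$ and an $m$-element set $P \subseteq [tm]$. Let $Y$ be a uniformly random subset of $P$, with indicator bits $(Y_j)_{j \in P}$, and let $W = f_r(s, Y)$. For $j \in P$, define

$$d_r(s, P, j) = D\big(\mathrm{law}(W \mid Y_j = 0) \,\|\, \mathrm{law}(W)\big).$$

The information $I(Y_j; W)$ is the average of this divergence and the corresponding one for $Y_j = 1$. Hence $d_r(s, P, j) \le 2I(Y_j; W)$, and subadditivity gives

$$\sum_{j \in P} d_r(s, P, j) \le 2\Big(m - \sum_{j \in P} H(Y_j \mid W)\Big) \le 2\big(H(Y) - H(Y \mid W)\big) \le 2H(W) \le 2S . \tag{2}$$

Now apply the chain rule. The law of $Z$ is the same in both cases. Given $Z, M_1, \ldots, M_{r-1}$, the set $X_r$ is a uniform subset of $P_r$ in Case 2, and is a uniform subset of $P_r$ conditioned to omit $i$ in Case 1. Therefore

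$$D(\mu \,\|\, \nu) = \sum_{r=1}^{t} \mathbb{E}\, d_r(M_{r-1}, P_r, i), \tag{3}$$

where the expectations are taken *in Case 1*.

To bound the $r$th expectation, condition only on $Q_1, \ldots, Q_{r-1}$, on $X_1, \ldots, X_{r-1}$ and on $P_r$. This determines $M_{r-1}$. In Case 1, the sets $X_1, \ldots, X_{r-1}$ are drawn from $Q_1, \ldots, Q_{r-1}$ without reference to $i$, so the $m$ ways of splitting $P_r$ into $\{i\}$ and $Q_r$ remain equally likely. Thus $i$ is uniform in $P_r$, and (2) shows that each term of (3) is at most $2S/m$.

Together with (1), this gives $2tS/m > 1/2$, and so

$$S > \frac{m}{4t} \ge \frac{n}{16t^2} \ge \frac{p^2 n^{1-2/p}}{144\,\epsilon^2}. \qquad ∎$$
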